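# Word Equations with a Fixed Transducer: Classifying Morphisms and Sanitisers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which fixed string transformations can be added to unrestricted word equations without losing decidability. Our main result is a complete classification for morphisms. If each morphism permutes the letters or erases all of them, satisfiability is in PSPACE by a theorem of Diekert and Elder. We prove that *every other morphism* makes it undecidable, even without regular or length constraints. For injective morphisms, one word equation and one call suffice. This covers HTML escaping, backslash escaping, and the Fibonacci and Thue–Morse morphisms. We extend the undecidability result to all non-bijective functions that have a neutral letter. These include every nontrivial `replace-all` with a fixed pattern and replacement, provided the alphabet has a letter occurring in neither. Unification modulo associativity and one homomorphism is undecidable as well. The proofs reduce from word equations with length constraints, which Gambhir recently showed to be undecidable.

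## 1. Introduction

Analysing a web application requires reasoning about both concatenation and transformations such as escaping and decoding. Concatenation alone is decidable: word equations were solved by Makanin [14], and are in PSPACE by Plandowski [16]. Lin and Barceló [13] studied the combination with finite-state transducers. They noted that it is undecidable, and recovered decidability for *straight-line* constraints, in which each variable is defined at most once, from earlier variables. Later decidable logics also restrict the shape of the constraint [1, 4, 5, 11].

It has not been clear whether this restriction is needed for the functions that programs actually call. The standard undecidability proofs build a transducer from the instance, or use operations that erase or count letters [2, 3, 7, 13]. An application, however, uses a few fixed library functions. This leads to the following question.

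> For which fixed functions $f$ is satisfiability decidable for arbitrary word equations together with atoms $y=f(x)$?

Two answers are known. Permutations of the alphabet preserve decidability [8]. The morphism sending all letters to one letter compares lengths, and so destroys it [10]. Escaping functions fall under neither result. They are injective, so comparing $f(x)$ with $f(y)$ says no more than comparing $x$ with $y$. Their power has a different source.

**Example 1.** Consider the following JavaScript fragment.

```
var y = htmlEscape(x);
if (x + v == "&" + y) { ... }
```

Here `htmlEscape` replaces `&` by `&amp;` and leaves the characters `a`, `m`, `p`, `;` unchanged. The branch is taken on these inputs, among others:

| `x` | `v` |
|---|---|
| empty | `&` |
| `&` | `&amp;` |
| `&&amp;` | `&amp;amp;` |

The input `x` lists the first $n$ iterates of the sanitiser on `&`, and `v` is the next one. Thus one call can simulate a loop. There are also unintended solutions, such as `x = &&` and `v = amp;&amp;`. Our proofs must exclude such solutions or make them harmless. ∎

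**Contribution:** We answer the question completely for morphisms, and negatively for a broad class of transducers.

1. A set of morphisms preserves decidability if and only if each member is a letter permutation or erases every letter (Theorem 5).
2. For each injective morphism outside the decidable case, one call and one word equation give undecidability (Theorem 11). So the straight-line fragment cannot absorb a single equality test, even if its only transducer is `htmlEscape`.
3. Every non-bijective function with a neutral letter gives undecidability (Theorem 12). A neutral letter is one that the function copies and never creates, and at which its processing restarts. With regular constraints, the result extends to relations (Theorem 14).

The main work lies in the injective case. We first show that word equations define the exact iterate $y=f^n(x)$, with $n$ variable. We then represent the *position* of a letter by the *number of times it has been transformed*. Word equations cannot force solutions to follow this representation, so we give a decoding that works for every solution.

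All our undecidability results use Gambhir's theorem [10]. The third result gives a necessary condition for decidability, and we do not obtain a full classification of transducers.

**Organisation:** Section 2 fixes notation. Section 3 defines the constraint language and treats non-injective functions. Section 4 classifies morphisms, and Section 5 treats neutral letters. Section 6 discusses related and future work.

## 2. Preliminaries

**General notations:** Throughout, $\Sigma$ is a finite alphabet with at least two letters, and $\varepsilon$ is the empty word. A *factor* is a contiguous subword. We sometimes calculate in the free group on an alphabet. Morphisms extend to free groups in the obvious way.

**Word equations:** We use two standard facts; see [12]. First, the words commuting with a primitive word $r$ are its powers. Hence, if $w=r^k\neq\varepsilon$, then $t\in w^+$ is expressed by $\exists z\,(zr=rz\wedge t=wz^k)$. Second, if $\alpha\ne\beta$ have equal length, then

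$$s_1=t_1\wedge s_2=t_2\quad\Longleftrightarrow\quad s_1\alpha s_2\,s_1\beta s_2=t_1\alpha t_2\,t_1\beta t_2. \tag{1}$$

To see this, split each side on the right into halves. The first position at which the halves differ shows that $|s_1|=|t_1|$.

**Blocks:** Given a letter $\#$, a *block* is a word $u\#$ in which $u$ does not contain $\#$. The monoid $K_\#=\{\varepsilon\}\cup\Sigma^*\#$ is freely generated by the blocks. Membership $x\in K_\#$ is expressed by $\exists x'\,(\#x=x'\#)$.

**Elementary morphisms:** A morphism $g:\Gamma^*\to\Gamma^*$, with $\Gamma$ finite, is *elementary* if it does not factor through a free monoid on fewer than $|\Gamma|$ letters. A morphism $g$ has *delay* $d$ if

$$g(vz)\text{ is a suffix of }g(u)\ \text{ and }\ |v|\ge d\quad\Longrightarrow\quad z\text{ is a suffix of }u. \tag{2}$$

**Proposition 1** (Ehrenfeucht and Rozenberg [9]; see [18, Ch. III]). *Every elementary morphism is injective and has delay $d$ for some $d\in\mathbb N$.*

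This is usually stated for prefixes and for a single letter $z$. Being elementary is invariant under reversal, and (2) follows from the one-letter case by induction on $|z|$.

## 3. The Constraint Language

### 3.1 Language Definition

**Definition 1** (Constraints). Let $\mathcal F$ be a set of functions $\Sigma^*\to\Sigma^*$. An *$\mathcal F$-constraint* is a finite conjunction of word equations $s=t$ and atoms $y=f(x)$ with $f\in\mathcal F$. The terms $s,t$ are concatenations of variables and letters. A relation is *definable* if it is a projection of the solution set of a constraint.

Nested terms such as $f(xf(y))$ abbreviate constraints with fresh variables. In particular, each fixed power of $f$ is definable from $f$.

### 3.2 The Satisfiability Problem

The set $\mathcal F$ is fixed and is not part of the input.

> PROBLEM: $\mathrm{Sat}(\mathcal F)$.
> INPUT: An $\mathcal F$-constraint $\varphi$.
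> QUESTION: Does $\varphi$ have a solution?

We write $\mathrm{Sat}_{\rm reg}(\mathcal F)$ when the input may also contain regular constraints, given by finite automata.

**Proposition 2** (Diekert and Elder [8]). *If $\mathcal F$ consists of morphisms induced by permutations of $\Sigma$, then $\mathrm{Sat}_{\rm reg}(\mathcal F)$ is in PSPACE.*

**Proposition 3** (Gambhir [10, Theorem 5]). *Satisfiability of finite conjunctions of word equations and length equalities $|s|=|t|$ over $\{0,1\}$ is undecidable.*

A *length system* is a conjunction of atoms
$$X=YZ,\qquad X=0,\qquad X=1,\qquad |X|=|Y|,$$
whose variables range over nonempty binary words. An instance of Proposition 3 reduces to a finite disjunction of length systems. We guess the empty variables and delete them, rejecting the guess if exactly one side of an atom disappears. We then name all subterms and identify the names of the two sides of each word equation. Hence satisfiability of length systems is undecidable.

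A function that identifies two inputs lets us compare lengths almost directly.

**Proposition 4.** *Let $F:K_\#\to\Sigma^*$ be a non-injective morphism that erases no block. If the graph of $F$ is definable from $\mathcal F$, then $\mathrm{Sat}(\mathcal F)$ is undecidable.*

*Proof.* Choose $U\neq V$ in $K_\#$ with $F(U)=F(V)=w$. Then $w\ne\varepsilon$. Given a length system, replace each variable $X$ by a variable $x\in K_\#$ with $F(x)\in w^+$. Translate the four kinds of atoms as
$$x=yz,\qquad x=U,\qquad x=V,\qquad F(x)=F(y).$$
Substituting $U$ for $0$ and $V$ for $1$ turns a solution of the system into a solution of the translation.

Conversely, take a solution of the translation. Regard the blocks as letters of a new alphabet, and let $E$ replace each block $c$ by $|F(c)|$ copies of this letter. Then $E$ is an injective morphism, and $|E(x)|=|F(x)|$ is a positive multiple of $|w|$. Cut $E(x)$ into pieces of length $|w|$. Write $0$ for a piece equal to $E(U)$, and $1$ for any other piece. This decoding respects concatenation, sends $U$ to $0$ and $V$ to $1$, and produces a word of length $|F(x)|/|w|$. It therefore solves the length system. ∎

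## 4. The Classification of Morphisms

We can now state our main result.

**Theorem 5.** *Let $\mathcal H$ be a set of morphisms $\Sigma^*\to\Sigma^*$. If every member is a letter permutation or erases all letters, then $\mathrm{Sat}_{\rm reg}(\mathcal H)$ is in PSPACE. For every other morphism $h$, the problem $\mathrm{Sat}(\{h\})$ is undecidable.*

The same proof handles one morphism on an infinite alphabet, which we need in Section 5. The *successor morphism* $\mathrm{succ}:\mathbb N^*\to\mathbb N^*$ adds one to every entry of a sequence.

**Theorem 6.** *Satisfiability of conjunctions of word equations over $\mathbb N^*$ and atoms $y=\mathrm{succ}(x)$ is undecidable.*

**Remark.** For an injective morphism $h$, undecidability requires mixing different depths of application. Suppose that the variables have grades in $\{0,\dots,G\}$, that each word equation uses only one grade, and that each atom $y=h(x)$ raises the grade by one. Apply $h^{G-i}$ to all variables and equations of grade $i$, restricting the new variables to the regular set $h^{G-i}(\Sigma^*)$. The atoms $y=h(x)$ become equalities, and injectivity preserves satisfiability. Such constraints are therefore decidable. Example 1 has no such grading.

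### 4.1 Applications

HTML escaping and backslash escaping replace certain characters by longer words. They are morphisms, so Theorem 5 applies to each of them separately. It applies equally to conversion to lower case, erasure of one character, and hexadecimal encoding.

Theorem 6 has a consequence for equational unification.

**Corollary 7.** *Unification with one free constant is undecidable modulo the identities*
$$(xy)z=x(yz),\qquad h(xy)=h(x)h(y).$$

*Proof.* The ground terms over a constant $c$, modulo these identities, form the semigroup $\mathbb N^+$. Here $h^i(c)$ is the letter $i$, and $h$ acts as $\mathrm{succ}$. Every unifier has a ground instance. After guessing and deleting the empty variables, an instance of Theorem 6 is thus a unification problem. ∎

### 4.2 Proofs of Theorems 5 and 6

The decidable case of Theorem 5 is Proposition 2, since the morphism erasing all letters is expressed by $y=\varepsilon$.

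Suppose that $h$ is non-injective and that $h(\#)\ne\varepsilon$ for some letter $\#$. Then $h$ erases no block. It is also non-injective on $K_\#$, since $h(u)=h(v)$ implies $h(u\#)=h(v\#)$. So Proposition 4 applies.

It remains to treat injective morphisms that are not letter permutations, together with $\mathrm{succ}$. We do so in four steps.

#### Step 1: Normalising the morphism

Given an injective morphism $f$, call a letter $c$ *fixed* if $f(c)=c$, and *active* otherwise. The image of an active letter contains an active letter. Indeed, otherwise $f(f(c))=f(c)$, and injectivity gives $f(c)=c$.

**Lemma 8.** *Let $h:\Sigma^*\to\Sigma^*$ be injective and not a letter permutation. Some positive power $f$ of $h$ has the following properties.*

- **(F1)** *There is an active letter, and $|f(c)|\ge2$ for every active letter $c$.*
- **(F2)** *There are active letters $a,a'$ such that $a$ is the first active letter of $f(a)$, and $a'$ is the last active letter of $f(a')$.*
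- **(F3)** *There are injective morphisms $\pi:\Sigma^*\to\Gamma^*$ and $g:\Gamma^*\to\Gamma^*$ with $\pi f=g\pi$, where $g$ has some delay $d$. There is also a word $\tilde\mu$ such that $\mu=\pi(\tilde\mu)$ is not a factor of any word in $g(\Gamma^*)$.*

*Proof.* The morphism $h$ is non-erasing. It permutes the letters $c$ satisfying $|h^k(c)|=1$ for all $k$, and some letter is not of this kind. Thus (F1) holds for $h^n$ whenever $n$ is a sufficiently large multiple of the order of this permutation.

Fix such a power. Sending an active letter to the first active letter of its image defines a self-map of a finite set. This map has a periodic point, and its iterates correspond to further powers of the morphism. The same holds for the last active letter. Hence (F1) and (F2) both hold for arbitrarily large powers of $h$.

For (F3), choose a factorisation $h^m=\alpha_0\pi$ through some $\Gamma^*$, with $|\Gamma|$ minimal over all $m\ge1$. Choose $n>m$ such that $f=h^n$ satisfies (F1) and (F2). Put $\alpha=h^{n-m}\alpha_0$ and $g=\pi\alpha$. Then $f=\alpha\pi$, so $\pi$ is injective and $\pi f=g\pi$. Since $f^2=\alpha g\pi$, minimality shows that $g$ is elementary. By Proposition 1, $g$ is injective and has a delay. In particular, $\alpha$ is injective.

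Next we show that the words of $h(\Sigma^*)$ avoid some fixed factor. If some letter has no power in $h(\Sigma)$, they avoid a long power of that letter. Otherwise, since $|h(\Sigma)|=|\Sigma|$, we have $h(\Sigma)=\{c^{n_c}:c\in\Sigma\}$, with $n_c\geq 2$ for some $c$. They then avoid $c'cc'$ for any letter $c'\neq c$.

Choose $\xi\in(0,1)$ with $\sum_{c\in\Sigma}\xi^{|\pi(c)|}=1$, and regard the summands as probabilities of letters. The probability that a random word avoids a fixed factor decreases exponentially with its length. Since $\alpha(\Gamma^*)\subseteq h(\Sigma^*)$, we obtain
$$\sum_{u\in\Gamma^*}\xi^{|g(u)|}=\sum_{w\in\alpha(\Gamma^*)}\xi^{|\pi(w)|}<\infty .$$
Every factor of a word in $g(\Gamma^*)$ has the form $s\,g(u)\,p$, with $s$ and $p$ of bounded length. So the sum of $\xi^{|w|}$ over all these factors is finite too. In contrast, $\sum_{w\in\Sigma^*}\xi^{|\pi(w)|}=\infty$. As $\pi$ is injective, some $\pi(\tilde\mu)$ is not such a factor. ∎

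From now on, $f:\Delta^*\to\Delta^*$ is one of the following.

- **Finite case.** $\Delta=\Sigma$, and $f$ is given by Lemma 8. Every letter has *height* $1$.
- **Successor case.** $\Delta=\mathbb N$ and $f=\mathrm{succ}$. The letter $i$ has height $i$, and all letters are active. We set $a=0$. Property (F3) holds with $\Gamma=\mathbb N$, $\pi=\mathrm{id}$, $g=f$, $d=0$ and $\tilde\mu=0$.

Let $\mathrm{ht}(w)$ be the sum of the heights of the letters of $w$, and put
$$\delta(w)=\mathrm{ht}(f(w))-\mathrm{ht}(w).$$
In both cases $\delta$ is additive, zero on fixed letters, and positive on active letters. In particular, the words $f^m(a)$, $m\in\mathbb N$, are distinct. We use them as numerals.

#### Step 2: Defining iteration

**Lemma 9** (Iteration). *The relation*
$$\mathrm{Iter}=\{(f^m(a),\,x,\,f^m(x)) : m\in\mathbb N,\ x\in\Delta^*\}$$
*is definable from $f$.*

*Proof.* Write $u\Rightarrow v$ for the formula $\exists L\,(Lv=u\,f(L))$, which is the equation of Example 1. We have $u\Rightarrow f^m(u)$, with $L=u\,f(u)\cdots f^{m-1}(u)$.

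For $u\ne\varepsilon$, every solution has the form
$$L=u\,f(u)\cdots f^{k-1}(u)\,p,\qquad f^k(u)=ps,\qquad s\neq\varepsilon,\qquad v=s\,f(p). \tag{3}$$
Indeed, if $|L|<|u|$, take $k=0$. Otherwise $L=uL'$ and $L'v=f(u)f(L')$, and induction applies. Thus $Lv$ is a prefix of the infinite word $u\,f(u)\,f^2(u)\cdots$. Taking heights in the equation gives
$$\delta(L)=\mathrm{ht}(v)-\mathrm{ht}(u). \tag{4}$$

We exclude the unwanted solutions by comparing inputs that differ in a swap of two letters.

*The formula.* Fix a letter $b\ne a$. The free variables are $A,x,y$, and $B$ is an auxiliary variable. Consider a list of pairs $(x_j,y_j)$, $1\le j\le r$, of the form
$$(\varepsilon,\varepsilon),\ (\varepsilon,\varepsilon),\ (a,A),\ (x,y),\ \dots,\ (\varepsilon,\varepsilon),\ (\varepsilon,\varepsilon).$$
The dots stand for at most two further pairs, specified at the end of the proof. Put
$$u=\prod_{j=1}^r a\,\underline{ab}\,a\,x_j,\qquad v=\prod_{j=1}^r A\,\underline{AB}\,A\,y_j .$$
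Obtain $u_j$ and $v_j$ by replacing the $j$-th underlined factor by $ba$ and $BA$, respectively. We impose
$$a\Rightarrow A,\qquad u\Rightarrow v,\qquad u_j\Rightarrow v_j\quad(1\le j\le r). \tag{5}$$
These hold when $A,B,y_j$ are the images of $a,b,x_j$ under $f^m$.

Now take any solution of (5). Let $L$ and $L_j$ witness $u\Rightarrow v$ and $u_j\Rightarrow v_j$, and let $k,p,s$ be given by (3) for $L$. Applying (3) to $a\Rightarrow A$ shows that $A$ contains an active letter.

*The witnesses have equal lengths, with at most one exception.* Let $U=u\,f(u)\,f^2(u)\cdots$, and define $U_j$ similarly from $u_j$. In each factor $f^i(u)$ of $U$, call the image of the $j$-th underlined factor a *$j$-window*. The word $U_j$ is obtained by replacing each $j$-window $f^i(ab)$ by $f^i(ba)$. This preserves the length and the $\delta$-value of the window. Any two windows are separated by an active letter, because of the surrounding copies of $a$.

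Let $t$ be the first position of $U$ after $L$ that carries an active letter. The interval $I=[\,|L|+1,t\,]$ meets at most one window. Call $j$ *good* if $I$ meets no $j$-window. At most one index is not good.

Let $j$ be good. Position $t$ is active in $U_j$, and the prefix of $U_j$ of length $t-1$ has $\delta$-value $\delta(L)$. By (4), $\delta(L_j)=\delta(L)$. Hence $t$ is also the first active position of $U_j$ after $L_j$. But $L$ and $L_j$ are both followed by $A$, which contains an active letter. It follows that $|L_j|=|L|$.

*The good windows lie on one side of the cut.* For good $j$, the $j$-window of $f^k(u)=ps$ lies entirely in $p$ or entirely in $s$. Consequently, $v_j$ is obtained from $v=s\,f(p)$ by changing exactly one window. This window is $f^k(ab)$ inside $s$, or $f^{k+1}(ab)$ inside $f(p)$.

By injectivity, $v\ne v_j$, and their first difference lies in this window. By the definitions of $v$ and $v_j$, it also lies in the $j$-th underlined $AB$. So the good windows occur in $v$ in increasing order of their indices. However, windows in $s$ precede those in $f(p)$ and have larger indices. Therefore the good windows of $f^k(u)$ lie either all in $s$ or all in $p$.

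If an index $j$ with $1<j<r$ were not good, the good windows $j-1$ and $j+1$ would lie in $p$ and $s$, respectively. Hence $2,\dots,r-1$ are all good.

*The solution is a conjugate of an iterate.* Set $(m,o)=(k,p)$ if the good windows lie in $s$. Set $(m,o)=(k+1,s^{-1})$ if they lie in $p$. In the free group on $\Delta$, both cases give
$$v=o^{-1}f^m(u)\,f(o). \tag{6}$$

Let $\theta$ be the longest common prefix of $AB$ and $BA$, and let $\theta_m$ be that of $f^m(ab)$ and $f^m(ba)$. Let $w_j$ and $W_j$ be the prefixes of $u$ and $v$ before their $j$-th underlined factors. For good $j$, we can compute the longest common prefix of $v$ and $v_j$ in two ways:
$$W_j\,\theta=o^{-1}f^m(w_j)\,\theta_m. \tag{7}$$

Put $q=\theta_m\theta^{-1}$ and $\psi(w)=q^{-1}f^m(w)\,q$. Comparing (7) for $j$ and $j+1$ gives
$$AB\,A\,y_j\,A=\psi(ab\,a\,x_j\,a)\qquad(2\le j\le r-2).$$
The cases $j=2$ and $j=3$ give $A=\psi(a)$, and then $B=\psi(b)$. Hence $y_j=\psi(x_j)$ for every $j$, the remaining pairs being empty.

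In particular, $W_2=\psi(w_2)$, so (7) gives $q=o$. Also $v=\psi(u)$, so (6) gives $f(q)=q$. Since $o$ is a word or the inverse of a word, that word has $\delta$-value zero. Thus $q$ involves only fixed letters.

*Removing the conjugation.* We complete the formula so that $q=\varepsilon$. There are three cases.

1. If there is no fixed letter, nothing further is needed. This includes the successor case.
2. If there are distinct fixed letters $e,e'$, add the pairs $(e,e)$ and $(e',e')$. Then $q$ commutes with both, so $q=\varepsilon$.
3. If there is exactly one fixed letter $e$, then $q=e^i$ for some $i\in\mathbb Z$. By (F2), $f(a)$ starts with $e^\lambda a$ and $f(a')$ ends with $a'e^\rho$, for some $\lambda,\rho\geq 0$. Add a pair $(a',A')$, with $A'$ fresh, and impose
$$ze=ez,\qquad A\in z^\lambda a\,\Delta^*,\qquad A'\in\Delta^*a'z^\rho .$$
The intended solutions satisfy this with $z=e^m$. In any solution, $A=\psi(a)$ and $A'=\psi(a')$ give $\lambda m-i=\lambda|z|$ and $\rho m+i=\rho|z|$. Thus $(\lambda+\rho)(m-|z|)=0$, and so $i=\lambda(m-|z|)=0$.

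In each case, $A=f^m(a)$ and $y=f^m(x)$, as required. ∎

We may now use integer variables, representing $n$ by $f^n(a)$. Lemma 9 defines the set of numerals and the relation $y=f^n(x)$. It also defines addition, because $f^{n}(f^{n'}(a))=f^{n+n'}(a)$, and hence order.

#### Step 3: Encoding a length system

Given a length system, introduce a string variable $x$ and an integer variable $n_X$ for each of its variables $X$. Introduce one more integer variable $N$, and define the *buffer*
$$\tilde\beta=\big(f^N(a)\big)^{d+3|\mu|}.$$
The outer exponent is a constant, so the buffer is definable. For every $X$, require
$$1\le n_X\le N,\qquad x\in\tilde\beta\,\tilde\mu\,\Delta^* .$$
Translate the atoms as follows.

| Atom | Translation |
|---|---|
| $X=YZ$ | $x=y\,f^{n_Y}(z)$ and $n_X=n_Y+n_Z$ |
| $X=0$ | $x=\tilde\beta\tilde\mu$ and $n_X=1$ |
| $X=1$ | $x=\tilde\beta\tilde\mu^3$ and $n_X=1$ |
| $\lvert X\rvert=\lvert Y\rvert$ | $n_X=n_Y$ |

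Suppose that the length system has a solution, and let $N$ be the largest length in it. If $X$ has value $c_0\cdots c_{n-1}$, put $n_X=n$ and
$$x=\prod_{i=0}^{n-1}f^i\big(\tilde\beta\,\tilde\mu^{\,1+2c_i}\big). \tag{8}$$
This solves the translation.

#### Step 4: Decoding an arbitrary solution

A solution of the translation need not have the form (8). Its markers may occur in any order, at any depth, and among unrelated letters. We read only the last marker that survives at each depth.

Take any solution and apply $\pi$ to it. We keep the names $x,y,z$ for the images, and put $\beta=\pi(\tilde\beta)$. The images satisfy the conditions of Step 3 with $g,\beta,\mu$ in place of $f,\tilde\beta,\tilde\mu$. Moreover,
$$\beta\in g(\Gamma^*),\qquad |\beta|\ge dN+3|\mu|. \tag{9}$$
The first assertion holds because $N\ge1$. The second holds because $|f^N(a)|>N$ in the finite case, and $d=0$ in the successor case.

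For $w\in\Gamma^*$, let $D(w)$ be the word whose $g$-image is the longest suffix of $w$ in $g(\Gamma^*)$. In the successor case, $D$ deletes everything up to and including the last $0$, and subtracts one from the remaining entries. For $i\le N$, let $\beta_i$ be $\beta$ with its first $di$ letters removed.

**Lemma 10.** *Suppose that $w$ ends with $g^m(\beta)$, where $m\le N$. For $0\le i\le m$, the word $D^i(w)$ ends with $g^{m-i}(\beta_i)$, and for every $z$,*
$$D^i\big(w\,g^m(z)\big)=D^i(w)\,g^{m-i}(z).$$

*Proof.* First let $w'$ be any word ending with $g(v)$, where $|v|\ge d$. Then $g(v)$ is a suffix of $g(D(w'))$. By (2), $D(w')$ ends with the word obtained by removing the first $d$ letters of $v$.

Next let $u=D(w'g(z'))$, for any $z'$. Since $g(vz')$ is a suffix of $g(u)$, (2) gives $u=u'z'$. The word $g(u')$ is a suffix of $w'$. By maximality it is the longest one in $g(\Gamma^*)$, so $u'=D(w')$. Thus $D(w'g(z'))=D(w')z'$.

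The lemma follows by induction on $i$. For $i<m$, apply these two facts with $w'=D^i(w)$ and $v=g^{m-i-1}(\beta_i)$. We have $|v|\ge d$ by (9). Since $g$ is non-erasing, removing $d$ letters from the front of $v$ leaves the suffix $g^{m-i-1}(\beta_{i+1})$ intact. ∎

Define the *colour* $\mathrm{col}(w)$ to be $1$ if the last occurrence of $\mu$ in $w$ shares a position with an occurrence of $\mu^3$. In all other cases, put $\mathrm{col}(w)=0$. Such an occurrence of $\mu^3$ ends no later than the last $\mu$ does, and starts fewer than $3|\mu|$ positions before it. This gives two properties.

- **(C1)** Appending letters that create no new occurrence of $\mu$ does not change the colour.
- **(C2)** Two words with a common suffix $w_1\mu w_2$, where $|w_1|\ge3|\mu|$, have the same colour.

For each variable $X$, put $\hat x=x\,g^{n_X}(\beta)$ and
$$\sigma(X)=\mathrm{col}(\hat x)\ \mathrm{col}(D\hat x)\cdots\mathrm{col}(D^{\,n_X-1}\hat x).$$
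We check that $\sigma$ solves the length system.

*Length atoms.* These hold because $|\sigma(X)|=n_X\ge1$.

*Constant atoms.* By (9) and (F3), neither $\beta$ nor $g(\beta)$ contains $\mu$.

For $X=0$, we have $\hat x=\beta\mu\,g(\beta)$. Every occurrence of $\mu$ meets the displayed one. The first and third copies in an occurrence of $\mu^3$ cannot both do so. Hence $\mu^3$ does not occur, and $\sigma(X)=0$.

For $X=1$, we have $\hat x=\beta\mu^3g(\beta)$. The last occurrence of $\mu$ meets the displayed $\mu^3$, so $\sigma(X)=1$.

*Concatenation atoms.* Let $X=YZ$ and $m=n_Y$. Write $\hat z=\beta z'$, so that $z'$ starts with $\mu$. Then
$$\hat x=y\,g^m(\hat z)=\hat y\,g^m(z').$$

For $i<m$, Lemma 10 gives $D^i\hat x=(D^i\hat y)\,g^{m-i}(z')$, where $D^i\hat y$ ends with $g^{m-i}(\beta_i)$. This suffix has length at least $|\mu|$. Any new occurrence of $\mu$ would therefore lie inside $g^{m-i}(\beta_iz')$, contrary to (F3). By (C1), the first $m$ letters of $\sigma(X)$ spell $\sigma(Y)$.

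For $i=m$, the words $D^m\hat x$ and $\hat z$ both end with $\beta_mz'$, and $|\beta_m|\ge3|\mu|$. They have the same colour by (C2). Moreover, no suffix in $g(\Gamma^*)$ can contain the initial $\mu$ of $z'$. Hence $D^{m+1}\hat x=D\hat z$, and all later iterates agree. The remaining letters of $\sigma(X)$ therefore spell $\sigma(Z)$.

Thus the length system is satisfiable if and only if its translation is. The translation is computable, and in the finite case $f$ is definable from $h$. This proves Theorems 5 and 6. ∎

### 4.3 A Single Call

**Theorem 11.** *Let $h:\Sigma^*\to\Sigma^*$ be an injective morphism that is not a letter permutation. Satisfiability is undecidable for constraints of the form $y=h(x)\wedge s=t$.*

*Proof.* Fix distinct letters $a,b$. The words $h(ab)$ and $h(ba)$ are distinct and have equal length. By (1), the conjunction $y_1=h(x_1)\wedge y_2=h(x_2)$ is equivalent to
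$$y_1\,h(ab)\,y_2\,y_1\,h(ba)\,y_2=h(x_1\,ab\,x_2\,x_1\,ba\,x_2).$$
Repeating this merges all calls into one, whose argument and result we name by fresh variables $x,y$. All word equations can then be merged by (1). ∎

The constraint $y=h(x)\wedge z_1=s\wedge z_2=t$ is straight-line. Lin and Barceló [13] prove that such constraints stay decidable when disequalities are added. By Theorem 11, adding the one equality $z_1=z_2$ makes them undecidable, for every fixed $h$ as above.

## 5. Transducers with a Neutral Letter

Transformations that match patterns of several characters are usually not morphisms. Many of them nevertheless restart at a character that is irrelevant to their patterns.

**Definition 2** (Neutral letters). A letter $\#$ is *neutral* for a function $f:\Sigma^*\to\Sigma^*$ if

- **(N1)** $f(u\#v)=f(u)\#f(v)$ for all $u,v$, and
- **(N2)** $f(u)$ contains no $\#$ whenever $u$ contains none.

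**Theorem 12.** *If $f$ has a neutral letter and is not a bijection of $\Sigma^*$, then $\mathrm{Sat}(\{f\})$ is undecidable. If $f$ is non-injective, (N1) alone suffices. If $f$ is injective, one call and one word equation suffice.*

A sanitiser is meant to exclude some outputs, so it is not surjective. The theorem therefore applies to every such sanitiser with a neutral letter. The non-injective case also covers entity decoders that restart at a space, even though they can produce spaces.

*Proof.* Define $F$ on $K_\#$ by $F(\varepsilon)=\varepsilon$ and $F(u\#)=f(u)\#$. By (N1), $F$ is a morphism. Its graph is definable, since for $x\in K_\#$,
$$y=F(x)\iff y\,f(\varepsilon)=f(x).$$
If $f$ is non-injective, so is $F$, and Proposition 4 applies.

Suppose that $f$ is injective and not surjective. By (N2), $F$ maps blocks injectively to blocks. Some block $c_0$ is outside its image, since otherwise $f$ would be surjective. The blocks $c_i=F^i(c_0)$ are then distinct.

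Given an instance of Theorem 6, restrict its variables to $K_\#$, replace each letter $i$ by $c_i$, and replace $\mathrm{succ}$ by $F$. The substitution $i\mapsto c_i$ takes solutions of the instance to solutions of the new constraint.

Conversely, let $\Pi:K_\#\to\mathbb N^*$ send $c_i$ to $i$ and erase every other block. A block outside $\{c_0,c_1,\dots\}$ has its image outside this set, by injectivity and the choice of $c_0$. Hence $\Pi F=\mathrm{succ}\,\Pi$. So $\Pi$ takes solutions of the new constraint to solutions of the instance.

Finally, the calls to $F$ can be merged as in Theorem 11, using two distinct blocks for $a$ and $b$. One call to $F$ is one call to $f$. ∎

Let $\mathrm{rep}_{u,v}$ replace the occurrences of a nonempty word $u$ by $v$, from left to right and without overlaps.

**Corollary 13.** *Suppose that some letter of $\Sigma$ occurs in neither $u$ nor $v$. Then $\mathrm{Sat}(\{\mathrm{rep}_{u,v}\})$ is decidable if and only if $u=v$.*

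*Proof.* If $u=v$, the function is the identity. Otherwise we apply Theorem 12, with the unused letter as the neutral letter. If $u$ is not a factor of $v$, then $u$ and $v$ both have image $v$. If $u$ is a proper factor of $v$, then $u$ is not an image: words avoiding $u$ are unchanged, and all other images contain the longer word $v$. ∎

The transducers of [13] are relations, and their logic includes regular constraints. In that setting we can say more. Call $\#$ *neutral* for a relation $R$ if, for some relation $R_0$ on $\#$-free words,
$$R=\{(u_0\#\cdots\#u_k,\ v_0\#\cdots\#v_k):k\ge0,\ (u_i,v_i)\in R_0\text{ for all }i\}.$$
An *orbit* of $R_0$ is a connected component of its graph. We now allow atoms $R(x,y)$ in constraints.

**Theorem 14.** *Let $R$ have a neutral letter. Then $\mathrm{Sat}_{\rm reg}(\{R\})$ is undecidable unless $R_0$ is a partial injective function whose orbits are all finite.*

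*Proof.* We may assume that $R_0$ contains a pair $(u_0,v_0)$. For $x,y\in K_\#$, write $\hat R(x,y)$ for $R(xu_0,yv_0)$. This holds exactly when $x$ and $y$ have equally many blocks and corresponding blocks are related. In both cases below, we may replace $R$ by its inverse.

Suppose that $R_0$ is not a partial injection. We may assume that $(u,v),(u',v)\in R_0$ with $u\ne u'$. Encode $0,1$ by $u\#,u'\#$, and restrict all variables of a length system to $\{u\#,u'\#\}^+$. Then $\exists z\,(\hat R(x,z)\wedge\hat R(y,z))$ expresses equality of the encoded lengths.

Suppose instead that $R_0$ is a partial injection with an infinite orbit. We may assume that there are distinct blocks $c_0,c_1,\dots$ with $\hat R(c_i,c_{i+1})$ for all $i$. Use the reduction from Theorem 6 in the proof of Theorem 12. Translate $y=\mathrm{succ}(x)$ as $\hat R(x,y)$, together with the regular constraint that no block of $y$ equals $c_0$. The intended solutions satisfy this constraint, and it ensures that $\Pi(y)=\mathrm{succ}(\Pi(x))$. ∎

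**Remark.** The condition of Theorem 14 does not guarantee decidability. Let $h:\Sigma^*\to\Sigma^*$ be injective and not a letter permutation, and add three new letters $\ell,\ell',\#$. Let $R_0$ exchange $\ell w$ with $\ell'h(w)$ for all $w\in\Sigma^*$, and fix all other $\#$-free words. Its orbits have size at most two, yet it defines $h$.

## 6. Related Work and Future Work

**Decidability results:** The straight-line fragment [13] has been extended to `replace-all` with variable replacements [4], to further string operations [5], and to larger classes of formulas [1, 11]. These works allow arbitrary operations from a class and restrict how variables depend on each other. We allow arbitrary word equations and restrict the operations. The closest positive results concern equations twisted by a finite group, solved by Dahmani and Guirardel [6] and placed in PSPACE by Diekert and Elder [8]. Theorem 5 shows that, among endomorphisms of a free monoid, their setting admits only the trivial extension by total erasure.

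**Undecidability results:** Büchi and Senger [3] proved undecidability with letter counting, and Day et al. [7] did so for several other predicates. Lin and Barceló [13] used several erasing transducers. Gambhir [10] settled length constraints, and Proposition 4 is a short consequence of his result. We know of no earlier undecidability result for unconstrained word equations with a single fixed injective morphism.

In groups, Ciobanu, Gray and Levine [20] prove undecidability for the mapping torus of $a\mapsto ab$, $b\mapsto b$, in the presence of abelianisation constraints. Our constraints have no counting predicate. In unification theory, undecidability was known for a homomorphism over an associative *and commutative* operation [15], and for associativity with two-sided distributivity [19]. Corollary 7 needs neither commutativity nor a second binary operation.

**Techniques:** The equation $Lv=u\,f(L)$ describes a run of a tag system in the sense of Post [17]. Encoding a computation by such a shifted equation is a familiar idea. Passing to a smallest alphabet and using bounded delay are due to Ehrenfeucht and Rozenberg [9]. The decoding in Step 4 is analogous to the last-passage decomposition of a lattice path. The new ingredients are the exact definition of iteration in Lemma 9, and the use of last passages to recover lengths from arbitrary solutions.

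Two natural cases remain outside our results.

**Future Work 1.** Classify encodings such as Base64, which are not morphisms and have no neutral letter.

**Future Work 2.** Determine which transducers with finite orbits preserve decidability. Letter permutations and the last remark of Section 5 show that both outcomes occur.
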